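\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[body={13cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\I{{\mathbb I}}
\def\X{{\mathbf X}}
\def\fo{{\mathfrak o}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Integral Points and Ray Class Fields]
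{Integral Points and Ray Class Fields for Multi-norm Tori and Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{\it Abstract}

We show that integral points on a model of a torsor under a multi-norm torus are detected by the algebraic Brauer classes which become constant over one ray class field of the splitting field. The modulus is the level of the model, and no auxiliary prime is needed. The result extends to every smooth variety on which a connected linear group of non-compact type has an open orbit with connected stabilizers. In this generality we also determine the smallest finite subgroup of the Brauer group which detects integral points on all models of a given level.

\bigskip

{\it MSC classification} : 11D57, 11E72, 11G35, 11R37, 14F22, 14G12, 20G30

\bigskip

{\it Keywords} : integral point, multi-norm torus, homogeneous space, ray class field, Brauer-Manin obstruction.

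\section*{Introduction}

For many varieties with a group action, the Brauer-Manin obstruction is the only obstruction to the existence of integral points. This is due to Colliot-Th\'el\`ene and Xu \cite{CTX} for homogeneous spaces of simply connected groups, to Harari \cite{Ha08} for torsors under tori, to Borovoi and Demarche \cite{BD} for homogeneous spaces with connected stabilizers, and to Cao \cite{Cao} for smooth varieties containing such a space as an open orbit. The Brauer groups involved are often infinite modulo constants. By a remark of Colliot-Th\'el\`ene recorded in \cite{WX1}, a finite subgroup suffices for each model, and the problem is to name one. Wei and Xu did so for multi-norm tori in \cite{WX1} and for groups of multiplicative type in \cite{WX2}, by means of admissible subgroups of idele groups. Their construction starts from a rational point and uses a class number and a unit group. The resulting class fields are allowed to ramify at auxiliary primes unrelated to the equation, and admissible subgroups cannot always avoid such primes (Example \ref{auxiliary}). Criteria in ring class fields are given in \cite{LSD}, \cite{YL} under a hypothesis on the norms of units.

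In this paper we remove the auxiliary primes altogether and find the smallest group which works. Let $\X$ be a model of the equation $\prod_i N_{E_i/F}(x_i)=a$ whose local points are stable under the units of norm one congruent to $1$ modulo an ideal $\fm$. Let $T$ be the multi-norm torus, $L$ the Galois closure of the $E_i$, and $M$ the ray class field of $L$ modulo $\fm$. We prove that
$$\X(\fo_F)\neq\emptyset \quad\Longleftrightarrow\quad
\Big(\prod_v \X(\fo_v)\Big)^{H^2(\Gal(M/F),\,\hat T)}\neq\emptyset .$$
The field $M$ does not depend on $a$. For the maximal orders it is the Hilbert class field of $L$. Theorem \ref{main} gives the corresponding criterion for all the varieties considered in \cite{Cao} which have an open orbit with connected stabilizers. There the field depends only on the group and the level, and not on the variety. Theorem \ref{minimal} determines exactly which finite subgroups of the Brauer group, transcendental or not, detect integral points on all models of a given level.

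The approximation theorem of \cite{BD} is an input to the proof. For tori, the link between Brauer classes and norms from $M$ is an instance of Tate-Nakayama duality, familiar from Langlands' work \cite{La}. For orthogonal groups the fields we use are close to the classical spinor class fields. The passage from an open orbit to the whole variety rests on Harari's formal lemma \cite{Ha94}.

Section 1 attaches a class field to a level. The criterion is proved in Section 2, where it is also extended to torsors under disconnected groups and to tori over global function fields. Minimality is the subject of Section 3. Section 4 returns to multi-norm tori and shows that the classical norm equations already require the whole group, up to an index bounded in terms of the degree. Section 5 contains examples in dimension one.

Throughout, $F$ is a number field (except in Proposition \ref{function}) with ring of integers $\fo_F$, adeles $\A_F$ and ideles $\I_F$. The completions at a place $v$ are $F_v$ and $\fo_v$, and $\Gamma_k$ is the absolute Galois group of a field $k$. We put $A^D=\Hom(A,\Q/\Z)$, and identify characters of $\Gamma_F$ with idele class characters of finite order.

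Let $G$ be a connected linear algebraic group over $F$. We assume that $G$ is of {\it non-compact type}: no $F$-simple factor of its semi-simple part is compact at all infinite places. This is automatic for tori. Let $X$ be a smooth geometrically integral $G$-variety, containing an open subvariety $Z$ which is a homogeneous space of $G$ with connected geometric stabilizers. We do not assume $X(F)\neq\emptyset$. Neither hypothesis can be dropped, as is shown by definite quadratic forms and by \cite{De}.

A {\it model} of $X$ is a separated $\fo_F$-scheme $\X$ of finite type with generic fiber $X$, together with a union $\X(\fo_v)$ of connected components of $X(F_v)$ for each infinite $v$. We write $\X(\fo_F)=X(F)\cap\prod_v\X(\fo_v)$. The choice $\X(\fo_v)=X(F_v)$ at infinity gives the usual integral points. The Brauer-Manin pairing is $\langle b,x\rangle=\sum_v\inv_v b(x_v)$, and $\Br(X)/\Br(F)$ denotes the quotient by the image of $\Br(F)$. A subgroup $\fs$ of $\Br(X)$ or of this quotient {\it detects integral points} on $\X$ if
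$$\Big(\prod_v\X(\fo_v)\Big)^{\fs}\neq\emptyset\quad\Longrightarrow\quad \X(\fo_F)\neq\emptyset .$$
The reverse implication always holds by reciprocity.

\section{Construction of the Class Fields}

\begin{definition} A level is an open subgroup $K=\prod_v K_v$ of $G(\A_F)$ with $K_v$ compact for all finite $v$. A model $\X$ has level $K$ if $\prod_v\X(\fo_v)$ is stable under $K$.
\end{definition}

Every model has a level. Indeed, for finite $v$ the set $\X(\fo_v)$ is compact and open, so its stabilizer is open, and the action of $G$ extends to integral models outside a finite set of places.

Let $\pi$ be the algebraic fundamental group of $G$. It is the quotient of the cocharacter lattice $X_*(T)$ of any maximal torus $T$ by the coroot lattice. We write $[y]\in\pi$ for the class of a cocharacter $y$. Let $\Br_e(G)$ be the group of algebraic Brauer classes which vanish at the identity. For each field $k\supseteq F$ there is an isomorphism
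\begin{equation}\label{kottwitz} \Br_e(G_k)\cong H^1(k,\pi^D),
\end{equation}
functorial in $G$ and $k$ (\cite[2.4]{Ko}, \cite[Theorem 1]{BvH}). For a torus $T$ this group is $H^2(k,\hat T)$, and evaluation at a point is the cup product. Each $\beta\in\Br_e(G)$ is additive on $G(k)$ by \cite[Lemme 6.9]{Sa}. For a level $K$, put
$$K^\perp=\{\beta\in \Br_e(G):\ \beta(g)=0 \text{ for all $v$ and all } g\in K_v\}.$$

Fix a finite Galois extension $L/F$ such that $\Gamma_L$ acts trivially on $\pi$.

\begin{definition}\label{adapted} A $\Gal(L/F)$-stable open subgroup $U=\prod_w U_w$ of $\I_L$ is adapted to $K$ if, for each place $w$ of $L$ above a place $v$ of $F$, there are a maximal torus $T$ of $G_{F_v}$, a finite extension $L'/L_w$ splitting $T$, and a subgroup $U'\subseteq L'^\times$ such that
$$N_{L'/L_w}(U')=U_w\quad\text{and}\quad N_{L'/F_v}(y(U'))\subseteq K_v\ \text{ for all } y\in X_*(T).$$
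The class field of $U$ is the abelian extension $M/L$ with norm group $L^\times U$.
\end{definition}

The field $M$ is finite and Galois over $F$. The condition on $U$ is purely local. Call a finite place $v$ {\it good} if a Levi subgroup of $G_{F_v}$ extends to a reductive $\fo_v$-group $\mathbf G$ with $\mathbf G(\fo_v)\subseteq K_v$, or if $G$ is a torus and $K_v$ is the maximal compact subgroup of $G(F_v)$. Almost all places are good.

\begin{lem}\label{exist} There is an ideal $\fm$ of $\fo_F$, prime to all good places, such that the narrow ray class field of $L$ modulo $\fm$ is the class field of a group adapted to $K$.
\end{lem}

\begin{proof} Let $v$ be good. In the first case $\mathbf G$ has a maximal torus over $\fo_v$. Its generic fiber $T$ splits over an unramified extension $L'$ of $L_w$. In the second case take $T=G_{F_v}$ and $L'=L_w$. In both cases $K_v$ contains the maximal compact subgroup of $T(F_v)$, so one can take $U'=\fo_{L'}^\times$ and $U_w=\fo_{L_w}^\times$.

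For any other finite $v$, choose $T$ and $L'$ arbitrarily. Since $X_*(T)$ is finitely generated, the elements $u\in L'^\times$ with $N_{L'/F_v}(y(u))\in K_v$ for all $y$ form an open subgroup $V$. Its norm to $L_w$ is open, hence contains $U_w=1+\fp_v^{m_v}\fo_{L_w}$ for some $m_v\geq1$. Let $U'$ be the preimage of $U_w$ in $V$. The same $m_v$ serves for all $w\mid v$.

For infinite $v$ take $L'=\mathbb C$ and $U'=\mathbb C^\times$. The groups $N_{L'/F_v}(y(U'))$ are connected and therefore lie in $K_v$. The lemma follows with $\fm=\prod\fp_v^{m_v}$.
\end{proof}

By (\ref{kottwitz}), the restriction of $\beta\in\Br_e(G)$ to $L$ is a homomorphism $\Gamma_L\to\pi^D$. Evaluation at $p\in\pi$ gives a character $\chi_{\beta,p}$ of $\I_L/L^\times$.

\begin{lem}\label{formula} Let $T$ be a maximal torus of $G_{F_v}$, split by a finite extension $L'$ of $L_w$. For $y\in X_*(T)$ and $u\in L'^\times$ one has
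$$\inv_v\beta\big(N_{L'/F_v}(y(u))\big)=\pm\,\chi_{\beta,[y]}\big(N_{L'/L_w}(u)\big).$$
\end{lem}

\begin{proof} View $\beta|_T$ in $H^2(F_v,\hat T)$. Corestriction preserves local invariants, so by the projection formula the left side is $\inv_{L'}\beta(y(u))$. Apply the functoriality of (\ref{kottwitz}) to $y:\G_{m,L'}\to G_{L'}$. It shows that, up to sign, $y^*\beta$ is the cyclic algebra formed from the coordinate of $\G_m$ and the restriction of $\chi_{\beta,[y]}$ to $\Gamma_{L'}$. By local class field theory its invariant at $u$ is $\pm\chi_{\beta,[y]}(N_{L'/L_w}u)$.
\end{proof}

The kernel of the restriction $\Br_e(G)\to\Br_e(G_M)$ is $H^1(\Gal(M/F),\pi^D)$, by inflation and restriction. This group is finite because $\pi$ is finitely generated. For a torus $T$ it equals $H^2(\Gal(M/F),\hat T)$.

\begin{thm}\label{split} Let $U$ be adapted to $K$, with class field $M$. Then
$$K^\perp\subseteq H^1(\Gal(M/F),\pi^D).$$
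Moreover $U$ is adapted to a level $K'\subseteq K$ for which equality holds.
\end{thm}

\begin{proof} Let $\beta\in K^\perp$. The map $X_*(T)\to\pi$ is onto for each maximal torus $T$. By Definition \ref{adapted} and Lemma \ref{formula}, every $\chi_{\beta,p}$ vanishes on every $U_w$, and hence on $L^\times U$. Thus all $\chi_{\beta,p}$ are trivial on $\Gamma_M$, which means that $\beta$ restricts to zero over $M$.

Let $K_v'$ be the common kernel in $K_v$ of the classes in $H^1(\Gal(M/F),\pi^D)$. There are finitely many of them, so $K_v'$ is open, and it equals $K_v$ for almost all $v$. For these classes the characters $\chi_{\beta,p}$ vanish on $U$. By Lemma \ref{formula} the groups $N_{L'/F_v}(y(U'))$ lie in $K_v'$. So $U$ is adapted to $K'=\prod_v K_v'$, and both inclusions hold for $K'$.
\end{proof}

\section{The Finite Obstruction}

Let $\rho:G\times X\to X$ be the action. Following \cite[\S3]{Cao}, let $\Br_G(X)$ be the group of $b\in\Br(X)$ such that
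$$\rho^*b-p_2^*b=p_1^*\lambda(b)\quad\text{for some }\lambda(b)\in\Br_e(G).$$
The class $\lambda(b)$ is unique, and
\begin{equation}\label{translate} b(gx)=\lambda(b)(g)+b(x)\qquad (g\in G(F_v),\ x\in X(F_v)).
\end{equation}
Since $G\times X$ is smooth and integral, $\Br_G(X)=\Br(X)\cap\Br_G(Z)$. The group $\Br_G(Z)$ contains the algebraic Brauer group $\Br_1(Z)$ by \cite[Lemme 6.6]{Sa}. If $Z=G/H$, then $\Br_G(Z)$ is the kernel $\Br_1(Z,G)$ of $\Br(Z)\to\Br(G_{\bar F})$ by \cite[\S3]{Cao}, and there is Sansuc's exact sequence (see \cite[Theorem 2.8]{BD})
\begin{equation}\label{sansuc} \Pic(H)\xrightarrow{\ \delta\ }\Br(Z)\longrightarrow\Br(G).
\end{equation}

\begin{definition} Let $M$ be the class field of a group adapted to $K$. Define
$$\fb_K(X)=\lambda^{-1}(K^\perp)/\Br(F),\qquad
\fb_M(X)=\lambda^{-1}\big(H^1(\Gal(M/F),\pi^D)\big)/\Br(F).$$
\end{definition}

Theorem \ref{split} gives $\fb_K(X)\subseteq\fb_M(X)$. If $X$ is a $G$-torsor, then $\Br_G(X)=\Br_1(X)$, and $\lambda$ identifies $\Br_1(X)/\Br(F)$ with $\Br_e(G)$ by \cite[Lemme 6.8]{Sa}. In that case the two groups are simply $K^\perp$ and $H^1(\Gal(M/F),\pi^D)$.

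\begin{lem}\label{finite} The group $\fb_M(X)$ is finite.
\end{lem}

\begin{proof} One may assume $X=Z$, and it suffices to show that $\ker\lambda$ is finite modulo $\Br(F)$. Choose a finite Galois extension $F'/F$, with group $\Delta$, such that $Z_{F'}=G_{F'}/H$. A class in $\ker\lambda$ becomes constant on $G_{F'}$. Since $\Pic(H)$ is finite, (\ref{sansuc}) shows that a subgroup of finite index in $\ker\lambda$ restricts into $\Br(F')^\Delta$. The image of $\Br(F)$ has finite index in $\Br(F')^\Delta$ by class field theory.

It remains to see that the kernel of $\Br(Z)\to\Br(Z_{F'})$ is finite modulo $\Br(F)$. By the Hochschild-Serre spectral sequence, this follows from the finiteness of $H^2(\Delta,F'[Z]^\times/F'^\times)$ and $H^1(\Delta,\Pic Z_{F'})$. Both coefficient modules are finitely generated (\cite[\S6]{Sa}).
\end{proof}

\begin{lem}\label{move} Let $\fs$ be a subgroup of $\Br_G(X)/\Br(F)$. If $x\in X(\A_F)$ is orthogonal to $\fs\cap\fb_K(X)$, then $kx$ is orthogonal to $\fs$ for some $k\in K$.
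\end{lem}

\begin{proof} Put $A=\fs/(\fs\cap\fb_K(X))$, and consider the continuous homomorphism
$$K\longrightarrow A^D,\qquad k\mapsto(b\mapsto\langle\lambda(b),k\rangle).$$
It factors through the quotient of $K$ by its identity component. That quotient is compact, so the image is closed. No nonzero element of $A$ is killed by the image, so the map is onto by Pontryagin duality. Choose $k$ mapping to $b\mapsto-\langle b,x\rangle$ and use (\ref{translate}).
\end{proof}

\begin{prop}\label{homog} One has $Z(\A_F)^{\fb_K(Z)}=K\cdot Z(F)$.
\end{prop}

\begin{proof} The right side lies in the left side by (\ref{translate}). Let $z$ be orthogonal to $\fb_K(Z)$. By Lemma \ref{move} one may assume that $z$ is orthogonal to $\Br_G(Z)$, and in particular to $\Br_1(Z)$. Then $Z(F)\neq\emptyset$ by \cite[Theorem A.1]{BCS}. So $Z=G/H$, and $z$ is orthogonal to $\Br_1(Z,G)$.

Since $G$ is of non-compact type, \cite[Theorem 1.4]{BD} says that $Z(F)$ meets every open neighbourhood of $z$ which is a union of connected components at the infinite places. The set $Kz$ is such a neighbourhood. Indeed, orbit maps are smooth, and by Lang's theorem for the connected group $H$ and Hensel's lemma, $K_v$ is transitive on the $\fo_v$-points of $Z$ for almost all $v$.
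\end{proof}

The next statement is a form of Harari's formal lemma.

\begin{lem}\label{formal} Let $Y$ be any smooth geometrically integral variety containing $Z$ as an open subset, and $\mathbf Y$ a model of $Y$. Let $B\subset\Br(Z)$ be a finite subgroup, $\varphi$ a character of $B/(B\cap\Br(Y))$, and $z\in Z(\A_F)$. By replacing finitely many finite components $z_v$ with points of $Z(F_v)\cap\mathbf Y(\fo_v)$, one can obtain a point $z'$ with
$$\langle b,z'\rangle=\langle b,z\rangle+\varphi(b)\quad\text{for all } b\in B.$$
\end{lem}

\begin{proof} A point $P\in Z(F_v)\cap\mathbf Y(\fo_v)$ defines the character $b\mapsto\inv_v b(P)$ of $B$. Let $N\subseteq B^D$ be generated by the characters which occur for infinitely many $v$. A class killed by $N$ vanishes on $Z(F_v)\cap\mathbf Y(\fo_v)$ for almost all $v$. By Harari's theorem (\cite[Th\'eor\`eme 2.1.1]{Ha94}, \cite[Theorem 13.4.1]{CTS}), such a class lies in $\Br(Y)$. Hence $\varphi\in N$. Write $\varphi$ as a sum of generators, and realize the summands at distinct places where $b(z_v)=0$ for all $b\in B$.
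\end{proof}

We can now prove the main result.

\begin{thm}\label{main} Let $\X$ be a model of level $K$. Let $M$ be the class field of a group adapted to $K$, for instance the ray class field of Lemma \ref{exist}. Then the finite groups $\fb_K(X)\subseteq\fb_M(X)$ both detect integral points on $\X$. In particular
$$\X(\fo_F)\neq\emptyset\quad\text{if and only if}\quad
\Big(\prod_v\X(\fo_v)\Big)^{\fb_M(X)}\neq\emptyset .$$
\end{thm}

\begin{proof} By Theorem \ref{split} and Lemma \ref{finite}, it suffices to treat $\fb_K(X)$. Put $W=\prod_v\X(\fo_v)$ and suppose $W^{\fb_K(X)}\neq\emptyset$. This set is open in $X(\A_F)$. The image of $Z(\A_F)$ in $X(\A_F)$ is dense, by the implicit function theorem and the Lang-Weil estimates. So $W^{\fb_K(X)}$ contains a point $z\in Z(\A_F)$.

Choose a finite subgroup $B\subset\Br_G(Z)$ whose image modulo $\Br(F)$ is $\fb_K(Z)$. The group $B\cap\Br(X)$ maps into $\fb_K(X)$, so the character $b\mapsto-\langle b,z\rangle$ vanishes on it. Lemma \ref{formal} gives a point of $W\cap Z(\A_F)$ orthogonal to $\fb_K(Z)$. By Proposition \ref{homog} this point lies in $K\cdot Z(F)$. Since $W$ is stable under $K$, it contains a rational point.
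\end{proof}

If $L$ is the smallest field over which the action on $\pi$ is trivial, the field $M$ of Lemma \ref{exist} is unramified over $F$ at every good place.

Now let $G'$ be a linear algebraic group with identity component $G$, for example a group of multiplicative type as in \cite{WX2}. Let $\X'$ be a model of a $G'$-torsor $X'$, with no condition at infinity, and stable under a level $K$ of $G$. Write $X'=\coprod_j X_j$ with $X_j$ connected, and let $F_j$ be the field of constants of $X_j$. If $F_j=F$, then $X_j$ is a $G$-torsor.

Let $\Sigma$ be a finite set of places, containing the infinite places and a finite place $v_0$, such that $\X'(\fo_v)\cap X_j(F_v)$ is a single $K_v$-orbit whenever $F_j=F$ and $v\notin\Sigma$. Consider the following classes on the components $X_j$, extended by zero to $X'$.

(1) For each $j$, the quaternion algebras over $F_j$ which are unramified outside $\Sigma$.

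(2) For each $j$ with $F_j=F$ and each element of $\fb_K(X_j)$, one representative which vanishes on $\X'(\fo_v)\cap X_j(F_v)$ for all $v\notin\Sigma$.

\noindent The representatives in (2) exist. Any representative is constant on these sets by (\ref{translate}), and it can be corrected by an element of $\Br(F)$ because $v_0\in\Sigma$.

\begin{cor}\label{disconnected} The finite group generated by the classes (1) and (2) detects integral points on $\X'$.
\end{cor}

\begin{proof} Let $(x_v)\in\prod_v\X'(\fo_v)$ be orthogonal to these classes, and let $X_j$ contain $x_{v_0}$. Let $P$ be the set of non-complex places of $F_j$ above $\Sigma$. Each point $x_v$ lying on $X_j$ selects one place of $F_j$ above $v$, of local degree one. Take the quaternion algebra ramified exactly at two places $w,w'\in P$. Orthogonality to it shows that $w$ is selected if and only if $w'$ is. So every place in $P$ is selected.

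At $v_0$ this gives $F_j=F$. It then gives $x_v\in X_j(F_v)$ for all non-complex $v\in\Sigma$. Replace the remaining components by points of $\X'(\fo_v)\cap X_j(F_v)$. This does not change the pairing with the classes (2), so Theorem \ref{main} applies to the closure of $X_j$ in $\X'$.
\end{proof}

Suppose $G'$ is disconnected and of multiplicative type, and take $K_v$ maximal compact wherever $\X'$ is a torsor under a smooth group of multiplicative type. By Lang's theorem one can take for $\Sigma$ the remaining places. They include the divisors of the order of $G'/G$, so again no auxiliary prime occurs.

For tori, Definition \ref{adapted}, Lemma \ref{formula} and the inclusion in Theorem \ref{split} use only class field theory. They remain valid over a global function field, where one has the following result. Binary forms over $\mathbb F_q[t]$ were studied in \cite{Lv}.

\begin{prop}\label{function} Let $F$ be a global function field, $S$ a non-empty finite set of places, and $X$ a torsor under a torus $T$ split by a finite Galois extension $L$. Let $K=\prod_vK_v$ be open in $T(\A_F)$, with $K_v=T(F_v)$ for $v\in S$. Let $M$ be the class field of an adapted group $U$ with $U_w=L_w^\times$ above $S$. Then $H^2(\Gal(M/F),\hat T)$ detects $S$-integral points on every model of $X$ stable under $K$.
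\end{prop}

\begin{proof} The extension $M/F$ is finite because $S\neq\emptyset$. As before $\Br_1(X)/\Br(F)=H^2(F,\hat T)$. It suffices to show that an adelic point $x$ orthogonal to $K^\perp$ lies in $K\cdot X(F)$.

Embed $T$ in $R=R_{L/F}(\G_m)^d$ and let $\nu:R\to Q=R/T$. By Hilbert's Theorem 90, $X\cong\nu^{-1}(a)$ for some $a\in Q(F)$. Since $Q(F)$ is discrete in $Q(\A_F)$, there is a compact open subgroup $V\subset R(\A_F)$ with
$$V\cap T(\A_F)\subseteq K\quad\text{and}\quad\nu(V)\cap Q(F)=1 .$$
The group $R(\A_F)/R(F)KV$ is finitely generated, so its characters of finite order separate its points. Such a character $\psi=(\psi_1,\dots,\psi_d)$ is the pairing with the class $\sum_i\cores_{L/F}(t_i,\psi_i)\in\Br_1(R)$, where the $t_i$ are the coordinates. The restriction of this class to $X$ belongs to $K^\perp$, so $\psi(x)=0$.

Therefore $x=rku$ with $r\in R(F)$, $k\in K$ and $u\in V$. Then $\nu(u)=a\nu(r)^{-1}$ lies in $Q(F)$ and so equals $1$. Hence $r\in X(F)$ and $u\in K$.
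\end{proof}

\section{Minimality of the Obstruction}

In general no finite group detects integral points on all models of $X$, by \cite[Example 2.5]{WX1}. We determine the groups which do so on all models of a fixed level. The first lemma supplies enough models. Related constructions appear in \cite{LX}.

\begin{lem}\label{models} Let $\Sigma$ be a finite set of places containing the infinite ones, and $\X_1$ a model of $X$ over the $\Sigma$-integers. For each finite $v\in\Sigma$, let $W_v\subseteq Z(F_v)$ be non-empty, compact and open. Then $\X_1$ extends to a model $\X$ with $\X(\fo_v)=W_v$ for these $v$.
\end{lem}

\begin{proof} By spreading out and gluing over the base, it suffices to construct a model over the local ring $\fo_{(v)}\subset F$ of one such $v$.

The variety $Z$ is quasi-projective. Write it as the complement of $f_1=\dots=f_r=0$ in a projective variety, the $f_i$ being forms of the same positive degree. Let $\Phi$ be the norm form of an extension of $F$ of degree $r$ in which $v$ is inert. Then $\Phi(f_1,\dots,f_r)\neq0$ defines an affine open set $Z'\subseteq Z$ with $Z'(F_v)=Z(F_v)$.

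Choose generators $t_1,\dots,t_n$ of the algebra $F[Z']$ which are integral on $W_v$. The set $C\subset Z'(F_v)$ where all $t_i$ are integral is compact, and $W_v$ is open and closed in $C$. By the non-archimedean Weierstrass approximation theorem, some $f\in F[Z']$ is integral on $W_v$ and at no point of $C\setminus W_v$. The spectrum of the subring $\fo_{(v)}[t_1,\dots,t_n,f]$ of $F[Z']$ is thus a model $\mathbf Z'$ of $Z'$ with $\mathbf Z'(\fo_v)=W_v$.

Glue $\mathbf Z'$ to $X$ along $Z'$. This adds no $\fo_v$-points. The result is separated because the graph of $Z'\to X$ is closed in $\mathbf Z'\times X=Z'\times X$.
\end{proof}

\begin{lem}\label{subgroup} Let $z_0\in Z(F)$, and let $B\subset\Br(Z)$ be a finite group of classes vanishing at $z_0$. Then the image of $Z(\A_F)$ in $B^D$ is a subgroup.
\end{lem}

\begin{proof} Let $Y$ be a smooth compactification of $Z$. By Lemma \ref{formal}, the image is stable under addition of the characters trivial on $B\cap\Br(Y)$. So one may assume $B\subset\Br(Y)$.

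By \cite[\S3]{CT}, $G$ is the quotient by a torus of a quasi-trivial group, that is, a group with simply connected semi-simple part and quasi-trivial maximal toric quotient. Replace $G$ by this group. The stabilizer $H$ of $z_0$ remains connected. The unramified Brauer group of $G$ is now $\Br(F)$ by \cite[\S7]{CT}, so $B$ pulls back to zero on $G$. By (\ref{sansuc}), $B\subseteq\delta(\Pic H)$. It suffices to show that the image of $Z(\A_F)$ in $\Pic(H)^D$ is a subgroup.

The contribution of a place $v$ is the composite (see \cite[\S2]{CTX})
$$Z(F_v)\longrightarrow H^1(F_v,H)\longrightarrow\Pic(H_{F_v})^D\longrightarrow\Pic(H)^D .$$
For finite $v$ the first map is onto because $H^1(F_v,G)=1$, and the second is bijective by a theorem of Kottwitz (see \cite[\S9]{CT}). So the image is a subgroup. Let $J$ be the sum of these subgroups over all finite $v$. Every element of $J$ comes from an adelic point whose components equal $z_0$ at all infinite and almost all finite places.

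The map $H^1(F,H)\to\prod_{v\mid\infty}H^1(F_v,H)$ is onto by \cite[Proposition 6.17]{PR}, and the local contributions of a global class add up to zero. So any contribution of the infinite places lies in $J$ as well. The image of $Z(\A_F)$ is therefore $J$.
\end{proof}

Let $\ft(X)\subseteq\Br(X)/\Br(F)$ consist of the classes orthogonal to every adelic point. These classes impose no condition. If $Z(F)=\emptyset$, the proof of Theorem \ref{main} shows that no model has an integral point, so we leave this case aside.

\begin{thm}\label{minimal} Suppose $Z(F)\neq\emptyset$. A finite subgroup $\fs$ of $\Br(X)/\Br(F)$ detects integral points on all models of level $K$ if and only if
$$\fb_K(X)\subseteq\fs+\ft(X).$$
\end{thm}

\begin{proof} The condition is sufficient by Theorem \ref{main}. Conversely, suppose that $\fs$ detects integral points on all these models. Fix $z_0\in Z(F)$ and represent every class by the element of $\Br(X)$ which vanishes at $z_0$. Put $B=\fs+\fb_K(X)$.

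Let $z\in Z(\A_F)$ be orthogonal to $\fs$. Choose $\Sigma$ and $\X_1$ as in Lemma \ref{models} such that, for $v\notin\Sigma$, the set $\X_1(\fo_v)$ contains $z_v$, is stable under $K_v$, and is killed by $B$. Extend $\X_1$ to a model $\X$ with $\X(\fo_v)=K_vz_v$ for finite $v\in\Sigma$. For infinite $v$, let $\X(\fo_v)$ be the union of the components of $X(F_v)$ which meet $K_vz_v$.

This model has level $K$ and contains $z$ among its local points, so it has an integral point. By (\ref{translate}), each class of $\fb_K(X)$ is constant on each $\X(\fo_v)$. Hence $z$ is orthogonal to $\fb_K(X)$.

Let $I$ be the image of $Z(\A_F)$ in $B^D$, a subgroup by Lemma \ref{subgroup}. We have shown that every character in $I$ which kills $\fs$ also kills $\fb_K(X)$. By duality for finite abelian groups, $\fb_K(X)$ lies in the sum of $\fs$ and the annihilator of $I$. This annihilator is contained in $\ft(X)$, because $Z(\A_F)$ is dense in $X(\A_F)$.
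\end{proof}

For the level $K'$ of Theorem \ref{split} one has $\fb_{K'}(X)=\fb_M(X)$. This gives the following.

\begin{cor} Suppose $Z(F)\neq\emptyset$, and let $U$ be adapted to some level, with class field $M$. A finite group $\fs$ detects integral points on all models of all levels to which $U$ is adapted if and only if $\fb_M(X)\subseteq\fs+\ft(X)$.
\end{cor}

\section{Multi-norm Equations}

Let $E=E_1\times\dots\times E_r$ be a product of finite extensions of $F$, and $L$ their Galois closure over $F$. Let $N=\prod_iN_{E_i/F}$, and let $T$ be the torus $N(x)=1$. For $a\in F^\times$, let $X_a$ be the torsor $N(x)=a$. We identify $\Br_1(X_a)/\Br(F)$ with $H^2(F,\hat T)$. From now on, models carry no condition at infinity.

\begin{thm}\label{multinorm} Let $\X$ be a model of $X_a$ and $\fm$ a nonzero ideal of $\fo_F$. Suppose that for each finite $v$, the set $\X(\fo_v)$ is stable under the units of $\fo_E\otimes_{\fo_F}\fo_v$ which have norm $1$ and are congruent to $1$ modulo $\fm$. Let $M$ be the ray class field of $L$ modulo $\fm$, with no infinite place in the modulus. Then $H^2(\Gal(M/F),\hat T)$ detects integral points on $\X$.
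\end{thm}

\begin{proof} For finite $v$, let $K_v$ be the group of units just described, and $U_w$ the group of units of $L_w$ congruent to $1$ modulo $\fm$. At infinity put $K_v=T(F_v)$ and $U_w=L_w^\times$.

Let $w$ be finite, $y\in X_*(T)$ and $u\in U_w$. The image of $N_{L_w/F_v}(y(u))$ under any $F_v$-algebra map $E\otimes_FF_v\to L_w$ is a product of integral powers of conjugates of $u$. It therefore lies in $U_w$, and so $N_{L_w/F_v}(y(u))\in K_v$. Thus $U$ is adapted to $K$, with $L'=L_w$ at every place. Apply Theorem \ref{main}.
\end{proof}

Put $\Gamma=\Gal(M/F)$ and $\Gamma_i=\Gal(M/E_i)$. If $P\in X_a(F)$ and $c$ is a $2$-cocycle of $\Gamma$ with values in $\hat T$, the corresponding Brauer class is the crossed product of $M/F$ with factor set $c_{\sigma,\tau}(x/P)$. The sequence $0\to\Z\to\bigoplus_i\Z[\Gamma/\Gamma_i]\to\hat T\to0$ gives an exact sequence
\begin{equation}\label{schur}
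\bigoplus_i\Hom(\Gamma_i,\Q/\Z)\to H^2(\Gamma,\hat T)\to H^2(\Gamma,\Q/\Z)\to\bigoplus_iH^2(\Gamma_i,\Q/\Z).
\end{equation}
The first term gives Artin conditions of the kind used in \cite{WX1}. The other classes are accounted for by the Schur multiplier of $\Gamma$, and they take the place of the auxiliary primes.

The models used in Section 3 were made for the purpose. We now show that the classical norm equations already need almost all of $K^\perp$. Let $E$ be a field of degree $n$ over $F$, and let $K$ be the group of ideles of $E$ of norm $1$ which are units at all finite places. By Theorem \ref{main}, $K^\perp$ detects the solutions of $N(x)=a$ in $\fo_E$ for every $a$.

\begin{thm}\label{classical} Suppose that a subgroup $\fs$ of $H^2(F,\hat T)$ detects the solutions of $N(x)=a$ in $\fo_E$ for every prime element $a$ of $\fo_F$. Then
$$[K^\perp:\fs\cap K^\perp]\leq[L:F].$$
If $E/F$ is Galois, then $\fs\supseteq K^\perp$.
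\end{thm}

\begin{proof} Since $H^3(F,\Z)=0$ (\cite[I.4.17]{Mi}), the group $H^2(F,\hat T)$ consists of the characters $\chi$ of $\Gamma_E$ modulo the restrictions of characters of $\Gamma_F$. The class of $\chi$ on $X_a$ is $\cores_{E/F}(x,\chi)$, and its pairing with $x\in X_a(\A_F)\subset\I_E$ is $\chi(x)$. Put
$$J_E=\{x\in\I_E: N(x)\in F^\times\},\qquad C=J_E/E^\times K .$$
The pairing $K^\perp\times C\to\Q/\Z$ is perfect. Indeed, its kernel in $C$ is trivial by Proposition \ref{homog}. A character trivial on $J_E$ factors through the norm map of idele class groups. That map is open with image of finite index, so the character comes from $F$. Hence $C$ is finite, and the annihilator $A\subseteq C$ of $\fs\cap K^\perp$ has order $[K^\perp:\fs\cap K^\perp]$.

Let $J_L=\{z\in\I_L:N_{L/F}(z)\in F^\times\}$. For $\sigma\in\Gal(L/F)$ define
$$p_\sigma:J_L\longrightarrow C,\qquad z\mapsto N_{L/E}(\sigma z).$$
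There are at most $n$ distinct maps $p_\sigma$, and they have the same image $C'$. Since $J_E\cap E^\times N_{L/E}\I_L=E^\times N_{L/E}J_L$, class field theory gives $[C:C']\leq[L:E]$.

We claim that
\begin{equation}\label{cover} p_1^{-1}(A)\subseteq\bigcup_\sigma\ker p_\sigma .
\end{equation}
Let $p_1(z)\in A$. Every ideal class of $L$ contains a prime $\mathfrak P$ which is unramified and of degree one over $F$. After multiplying $z$ by an element of $L^\times$, one may assume that the ideal of $z$ is such a prime. Then $a=N_{L/F}(z)$ is a prime element of $\fo_F$, and $N_{L/E}(z)$ is a family of local integral solutions of $N(x)=a$ orthogonal to $\fs\cap K^\perp$.

By Lemma \ref{move} and the hypothesis, $N(\xi)=a$ for some $\xi\in\fo_E$. The ideal $(\xi)$ is a prime above $(a)$, so it equals $N_{L/E}(\sigma\mathfrak P)$ for some $\sigma$. Then $\xi^{-1}N_{L/E}(\sigma z)\in K$, which proves (\ref{cover}).

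Count elements in the finite group $J_L/\bigcap_\sigma\ker p_\sigma$. The left side of (\ref{cover}) has density $|A\cap C'|/|C'|$, and the right side has density at most $n/|C'|$. Therefore
$$|A|\leq|A\cap C'|\cdot[C:C']\leq n[L:E]=[L:F].$$
If $E=L$, then $p_1$ is onto and every $p_\sigma$ has kernel $E^\times K$. In that case (\ref{cover}) shows that $A$ is trivial.
\end{proof}

We do not know the best bound for this index when $E/F$ is not Galois.

\section{Examples with Quadratic Splitting Fields}

Let $E/F$ be quadratic, with conjugation $x\mapsto\bar x$. By completing squares, a non-degenerate binary quadratic equation with splitting field $E$ takes the form
\begin{equation}\label{binary} N(x)=a,\qquad x\in\Lambda+u_0,
\end{equation}
where $\Lambda\subset E$ is an $\fo_F$-lattice, $u_0\in E$ and $a\in F^\times$. Here the criterion has an elementary form, which rests on Hilbert's Theorem 90.

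Choose a nonzero ideal $\mathfrak f$ of $\fo_F$ such that $\mathfrak f\fo_E\Lambda$ and $\mathfrak f\fo_Eu_0$ lie in $\Lambda$. Let $V$ be the group of ideles of $E$ which are units of the order $\fo_F+\mathfrak f\fo_E$ at all finite places. Let $H_{\mathfrak f}/E$ be the ring class field, with norm group $E^\times\I_FV$. Suppose that (\ref{binary}) is locally solvable, and choose $P\in E$ with $N(P)=a$ by the Hasse norm theorem. Each family $x$ of local solutions can be written as $x=Pz/\bar z$, with $z\in\I_E$ unique modulo $\I_F$.

\begin{prop}\label{ring} The equation (\ref{binary}) is solvable if and only if there is a family of local solutions for which the Artin symbol of $z$ in $\Gal(H_{\mathfrak f}/E)$ is trivial.
\end{prop}

\begin{proof} For a global solution one can take $z\in E^\times$. Conversely, let $z=efu$ with $e\in E^\times$, $f\in\I_F$ and $u\in V$. Then $Pe/\bar e=x\bar u/u$. At each finite place $\bar u/u\equiv1$ modulo $\mathfrak f\fo_E$, so multiplication by $\bar u/u$ preserves $\Lambda_v+u_0$. Hence $Pe/\bar e$ is a global solution.
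\end{proof}

The criteria in \cite[Proposition 5.1]{WX1} and \cite{LSD} use the Artin symbol of $x$ and need a hypothesis on units. With $z$ in place of $x$, no hypothesis is needed. The next equation is treated in \cite[\S5]{WX1} by means of an extension ramified above $2$.

\begin{exa} The Hilbert class field $\Q(\sqrt2,\sqrt{17})$ of $\Q(\sqrt{34})$ accounts for the insolubility of $x^2-34y^2=-1$ over $\Z$.
\end{exa}

\begin{proof} Take $P=(5+\sqrt{34})/3$. Its ideal is $\fp/\bar\fp$, where $3=\fp\bar\fp$. Local solutions are units, so the ideal of $z$ is $\bar\fp\mathfrak a$ with $\mathfrak a=\bar{\mathfrak a}$. The ramified primes are generated by $6+\sqrt{34}$ and $17+3\sqrt{34}$, so $\mathfrak a$ is principal. The Artin symbol of $\bar\fp$ is non-trivial because $2$ is not a square modulo $3$. Apply Proposition \ref{ring}.
\end{proof}

The last example shows that Theorem \ref{multinorm} cannot be obtained by a better choice of admissible subgroups.

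\begin{exa}\label{auxiliary} Let $F=\Q(\sqrt{-21})$ and $E=F(i)$ with $i^2=-1$. Let $\X$ be defined by $N(x)=-1$ with $x\in\fo_E$. Then $\X$ is a torsor under a torus over $\fo_F$, with points everywhere locally and no integral point. The class field of every $\X$-admissible subgroup of $\I_E$, in the sense of \cite{WX1}, is ramified at some finite prime. The field $M$ of Theorem \ref{multinorm}, with $\fm=\fo_F$, is unramified over $F$.
\end{exa}

\begin{proof} The discriminant of $E$ is $4\cdot21\cdot84=84^2$, so $E/F$ is unramified. This shows that $\X$ is a torsor under a torus over $\fo_F$ and has local points. It also shows that the Hilbert class field $M$ of $E$ is unramified over $F$.

Let $x$ be a unit of $E$. Since $E$ is a CM field, the quotient of $x$ by its complex conjugate is a root of unity, hence one of $\pm1,\pm i$. If it were $\pm i$, then $x/(1\pm i)$ would lie in $\Q(\sqrt{21})$ and $2$ would ramify in that field, which is false. So $x$ or $ix$ lies in $\Q(\sqrt{21})$. Now $N(i)=1$, and $-1$ is not a norm from $\Q(\sqrt{21})$ to $\Q$ because it is not a square modulo $3$. Thus $N(x)\neq-1$, and $\X(\fo_F)=\emptyset$.

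Suppose that $\Xi$ is admissible and that its class field is unramified at all finite primes. Since $E$ is totally imaginary, $E^\times\Xi$ contains all unit ideles. It therefore contains $x/P$ for every family $x$ of local solutions. By \cite[Proposition 1.4]{WX1} there would be an integral point, a contradiction.
\end{proof}

In this example the first term of (\ref{schur}) consists of unramified characters, which vanish on all local solutions. The obstruction comes entirely from the Schur multiplier.

\end{document}
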